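\documentclass[prl,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{The size of massive higher-spin particles from modular localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unlike particles of spin $0$, $\frac12$ and $1$, massive particles of higher
spin are believed to be necessarily extended. We prove this for stable particles
in quantum field theories with a mass gap that respond causally to changes of the
space-time metric. The light-front momentum density of a particle of mass $m$ and
spin $s$ has mean square radius at least $(s-1)(s+2)/84m^2$, and its
gravitational form factor at helicity $s$ is bounded by $4(1+q^2/4m^2)^{1-s}$.
This is a quantitative Weinberg-Witten theorem for massive particles. The proof
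is based on modular localization and uses neither a Lagrangian nor an expansion
in the strength of the interaction.
\end{abstract}

\maketitle

Massless particles of helicity larger than one cannot occur in a theory with a
covariant stress-energy tensor \cite{WW}. For massive particles there is no such
restriction on the spin: point-localized free fields exist in all cases, and local
stress-energy tensors have been constructed for them \cite{Fierz,MRS}.
Difficulties appear only in external backgrounds, where the familiar wave
equations with $s>1$ become inconsistent or acausal \cite{Buchdahl,VZ,DW}. The
accepted explanation is that a massive particle of such spin cannot be pointlike,
see e.g.\ \cite{AHH}. To our knowledge this has not been proved. The closest
results are a no-go theorem for a class of linear equations of spin $\frac32$
\cite{HM}, and an eikonal argument in perturbative gravity against finitely many
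elementary particles of spin larger than two \cite{AKT}. Neither bounds the size
of a particle in a strongly interacting theory.

In this Letter we prove such a bound, for all $s>1$ and with explicit constants.
By ``size'' we mean the transverse spread of the momentum that the particle
carries across a light-like plane. The particle may be a bound state, and the
theory may contain any number of other particles. The essential hypothesis is
that the theory remains causal when the metric is slightly perturbed in a bounded
region, as it does in the locally covariant framework \cite{BFV}. This framework
is recalled in an appendix.

The method uses modular localization \cite{BGL}, as does the construction of
string-localized fields by Mund, Schroer and Yngvason
\cite{MSY}. There, commutativity is obtained by continuing an exchange formula in
the boost parameter across a strip of width $\pi$, with the direction of the
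string as an additional analytic variable. Our argument is similar but runs in the opposite
order. Commutativity in the perturbed space-time gives an exchange formula on the
edge of the strip, and this yields a positivity property in its interior. A second
continuation, in the direction of a light ray, converts positivity into bounds on
the form factors.

The positivity property is the averaged null energy condition for one-particle
states. That condition has been derived at a physical level of rigor in
\cite{FLPW,HKT} and proved in two dimensions in \cite{Verch}; for free fields see
also \cite{MTW}. We prove below the version that we need. The idea of extracting
a sign from causality by the maximum principle is due to \cite{CEMZ,MSS,HKT}. The
kinematical input is the angular condition of light-front current algebra
\cite{DGM,CJ}, and the densities are those of \cite{Soper,AC}. What we claim as
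new are the bounds \eqref{radius} and \eqref{falloff}.

We begin with the notation and the assumptions. Put $u=x^0-x^3$, $v=x^0+x^3$ and
$y=(x^1,x^2)$, with coordinate vectors $e_u,e_v$. The translations in these two
directions have the generators $P_u=\frac12(P^0+P^3)$ and $P_v=\frac12(P^0-P^3)$,
and $P_y=(P^1,P^2)$. The wedge $W=\{u<0<v\}$ and its causal complement $W'=-W$ are
invariant under the boosts $(u,v)\mapsto(e^{-t}u,e^tv)$, which are represented by
$e^{itK}$. Thus
\begin{equation}\label{boost}
e^{itK}P_ue^{-itK}=e^{-t}P_u,\qquad e^{itK}P_ve^{-itK}=e^{t}P_v .
\end{equation}
We write $\|\psi\|_n=\|(1+P^0)^n\psi\|$, and $\cE$ for the space of vectors for
which all these norms are finite. Scalar products are antilinear in the first
entry, and $C$ denotes constants that may change from line to line.
\begin{itemize}
\item[(A)] {\it Vacuum.} A Poincar\'e covariant net of von Neumann algebras acts
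on a Hilbert space $\cH$ with invariant vector $\Omega$. On $\Omega^\perp$ the
energy is positive and the mass is at least $\mu>0$. The vacuum is cyclic and
separating for the algebra $\cM$ of $W$, the modular operator is
$\Delta=e^{-2\pi K}$, and $\cM'$ is the algebra of $W'$. These are the
conclusions of the Bisognano-Wichmann theorem \cite{BW}\footnote{If Fermi fields
are present, commutators are graded, $T$ and $S$ below are even, and the algebras
of $W'$ and its translates are replaced by their Klein transforms. Nothing else
changes.}.

\item[(B)] {\it Stress-energy tensor.} There is a hermitian, covariant, symmetric
tensor field, given by forms on $\cE$ with
$|\langle\phi,T_{\mu\nu}(x)\psi\rangle|\le C\|\phi\|_n\|\psi\|_n$ for some
$n\ge1$. For test functions $k$ the operators
$T(k)=\int du\,dv\,d^2y\;k\,T_{vv}$ then map $\cE$ into itself. They commute
weakly on $\cE$ with $\cM'$ if $k$ is supported in $W$, and with $\cM$ if $k$ is
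supported in $W'$.

\item[(C)] {\it Causal response.} Let $h$ be a real test function with compact
support in $0<u<1$. For small $|\varepsilon|$ a unitary $S(\varepsilon h)$ is
associated with the metric
\begin{equation}\label{metric}
ds^2=du\,(dv-\varepsilon h\,du)-dy^2 .
\end{equation}
If $A$ and $B$ are localized in wedges contained in $\{u<0\}$ and $\{u>1\}$,
respectively, and no causal curve of \eqref{metric} joins these wedges, then
$S(\varepsilon h)AS(\varepsilon h)^*$ commutes with $B$. Moreover,
$\varepsilon^{-1}(S(\varepsilon h)-1)\psi\to iT(h)\psi$ as $\varepsilon\to0$, for
all $\psi\in\cE$.

\item[(D)] {\it Particle.} The number $m>0$ is an isolated point of the mass
spectrum in a charge sector $\cH_c$, i.e., in an isotypic component of a compact
(possibly trivial) group of internal symmetries. The eigenspace
$\cH_m\subset\cH_c$ is a finite sum of Wigner representations. As in \cite{WW},
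the kernel of $T_{\mu\nu}(0)$ on $\cH_m$ is continuous and equals $2p_\mu p_\nu$
times the unit matrix in the forward direction, with the usual invariant
normalization of the states.
\end{itemize}

Fix one irreducible summand of $\cH_m$, of spin $s$, and put $N=2s+1$. Let
$L_1,L_2,L_3$ be the spin matrices. For $p$ on the mass shell let
$B_p\in SL(2,{\mathbb C})$ be the upper triangular matrix with positive diagonal
such that $B_pB_p^*=(p^0+\vec p\cdot\vec\sigma)/m$. The light-front helicity
state $|p,\lambda\rangle$ is obtained by applying $B_p$ to the state at rest with
$L_3=\lambda$. The matrices $B_p$ form a group that only rescales $e_v$ and acts
on these states without Wigner rotation. Hence, for $p'_v=p_v$,
\begin{equation}\label{ff}
\langle p',\lambda'|T_{vv}(0)|p,\lambda\rangle=2p_v^2\,F_{\lambda'\lambda}(q),
\qquad q=p'_y-p_y\in\RR^2 .
\end{equation}
The $N\times N$ matrix $F(q)$ is the gravitational form factor. It is continuous,
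$F(0)=1$, and a rotation of $q$ conjugates it by a rotation about the $3$-axis.
Its Fourier transform is the transverse density of the momentum $P_v$ inside the
particle, so a pointlike particle has $F\equiv1$. We shall prove that (A)--(D)
imply the following:
\begin{itemize}
\item The density is positive. That is,
$F(q)=\int e^{iq\cdot r}\rho(d^2r)$ for a measure $\rho$ with values in the
positive matrices and $\rho(\RR^2)=1$. In particular, $\|F(q)\|\le1$.

\item The mean square radius of the unpolarized particle satisfies
\begin{equation}\label{radius}
\langle r^2\rangle:=\frac1N\int|r|^2\,\tr\rho(d^2r)\;\ge\;
\frac{(s-1)(s+2)}{84\,m^2}.
\end{equation}

\item For all $q$, $\lambda$ and $\lambda'$,
\begin{equation}\label{falloff}
|F_{\lambda'\lambda}(q)|\le4\cdot9^s
\Big(1+\frac{q^2}{4m^2}\Big)^{1-|\lambda+\lambda'|/2},
\end{equation}
and the factor $9^s$ can be omitted if $\lambda=\lambda'=\pm s$.
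\end{itemize}

The second and third statements follow from the first by Lorentz covariance, and
we show this first. It suffices to take $q=(2\kappa,0)$ with $\kappa\ge0$, and
$p=(E,-\kappa,0,0)$, $p'=(E,\kappa,0,0)$. Put $\beta=\kappa/E$ and $c=m/E$, so
that $c^2=1-\beta^2=(1+q^2/4m^2)^{-1}$. Then
\[
B_p,\,B_{p'}=\frac1{\sqrt c}\begin{pmatrix}c&\mp\beta\\0&1\end{pmatrix},\qquad
B_p^{-1}\sigma_1B_p=c\sigma_1+\beta\sigma_3,\qquad
B_{p'}^{-1}\sigma_1B_{p'}=c\sigma_1-\beta\sigma_3 .
\]
The rotations about the $1$-axis fix both momenta, and their Wigner rotations are
therefore generated by $L=cL_1+\beta L_3$ at $p$ and by $L'=cL_1-\beta L_3$ at
$p'$. They move the light-like vector $e_v$ around a circle, and $T_{vv}$ is
quadratic in this vector. Consequently
\begin{equation}\label{angular}
G(\varphi)=e^{i\varphi L'}F(q)\,e^{-i\varphi L}
\quad\text{is a trigonometric polynomial of degree at most $2$.}
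\end{equation}

We now let the direction become complex. Since $\|G(\varphi)\|\le1$ for real
$\varphi$, the maximum principle gives $\|G(i\tau)\|\le e^{2|\tau|}$, and thus
\begin{equation}\label{complexdir}
|F_{\lambda'\lambda}(q)|\le e^{2|\tau|}\,
\big\|e^{\tau L'}|\lambda'\rangle\big\|\,\big\|e^{-\tau L}|\lambda\rangle\big\| .
\end{equation}
Choose $\tanh\tau=\beta$, so that $e^{2\tau}\le4/c^2$. For spin $\frac12$ the two
columns of $e^{-\tau L}$ have the squared norms $\cosh\tau\mp\beta\sinh\tau$,
which equal $c$ and $(1+\beta^2)/c$. Hence
$e^{-\tau L}=g\;{\rm diag}(c^{1/2},c^{-1/2})$ with $\|g\|^2\le3$. Taking the
symmetric power of order $2s$ we obtain
$\|e^{-\tau L}|\lambda\rangle\|\le3^sc^\lambda$ and
$\|e^{-\tau L}|s\rangle\|=c^s$. The same holds for $e^{\tau L'}$. This proves
\eqref{falloff} for $\lambda+\lambda'\ge0$, and the opposite sign of $\tau$
settles the other case.

For \eqref{radius} we may assume $N\ge4$. Let $|j\rangle$ and $|j'\rangle$ be the
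orthonormal eigenvectors of $L$ and $L'$. Regard $d=j'-j$ as a random integer with
the weights $|\langle j|j'\rangle|^2/N$, and let $w$ be the probability that
$|d|\ge3$. By \eqref{angular}, $\langle j'|F|j\rangle=0$ for $|d|\ge3$. Since
$\tr F^*F\le N$, the Schwarz inequality gives
\begin{equation}\label{trace}
|N^{-1}\tr F(q)|^2\le1-w .
\end{equation}
The moments of $d$ can be computed exactly. The mean of $e^{i\varphi d}$ is
$N^{-1}\tr(e^{i\varphi L'}e^{-i\varphi L})$, which for spin $\frac12$ equals
$1-2\beta^2\xi^2$ with $\xi=\sin(\varphi/2)$. By the character formula it is
$N^{-1}U_{N-1}(1-2\beta^2\xi^2)$ in general, where $U_{N-1}$ is the Chebyshev
polynomial of the second kind. We have the terminating expansions
\[
\frac{U_{N-1}(1-2\beta^2\xi^2)}N=\sum_{k\ge0}\frac{(-4\beta^2\xi^2)^k}{(2k+1)!}
\prod_{i=1}^k(N^2-i^2),\qquad
\cos\varphi d=\sum_{k\ge0}\frac{(-4\xi^2)^k}{(2k)!}\,\omega_k(d),
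\]
where $\omega_k(d)=\prod_{i=0}^{k-1}(d^2-i^2)$. So $\omega_k(d)$ has the mean
$\beta^{2k}(2k+1)^{-1}\prod_{i=1}^k(N^2-i^2)$. The polynomial
$\omega_3/360-\omega_4/2880=\omega_3\,(17-d^2)/2880$ vanishes for $|d|\le2$,
equals $1$ for $|d|=3,4$, and is negative for $|d|\ge5$. Therefore
\[
w\ge\beta^6(N^2-1)(N^2-4)(N^2-9)
\Big(\frac1{2520}-\frac{\beta^2(N^2-16)}{25920}\Big).
\]
The measure $\tr\rho$ is rotation invariant, so
$N^{-1}\tr F(q)\ge1-q^2\langle r^2\rangle/4$. With \eqref{trace} this gives
$\langle r^2\rangle\ge2w/q^2$. We put $x=N^{-2}$ and choose $\beta^2=6x$, i.e.,
$q^2=24m^2x/(1-6x)$. The result is
\[
\langle r^2\rangle\ge\frac{N^2-9}{336\,m^2}\,
(1-x)(1-4x)(1-6x)\big(1+\tfrac{112}5x\big).
\]
The product of the last four factors has a concave logarithm on $[0,\frac1{16}]$
and is at least $1$ at both end points. Since $N^2-9=4(s-1)(s+2)$, this proves
\eqref{radius}.

We turn to the first statement. Fix a test function $f\ge0$ with compact support
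in $\RR^2$, and $\chi\in C_c^\infty(\RR)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-2,2]$. For $R\ge1$ consider the forms
\begin{equation}\label{ZR}
Z_R(\phi,\psi)=\int dv\,d^2y\;\chi(v/R)f(y)\,
\langle\phi,T_{vv}(0,v,y)\psi\rangle,\qquad
|Z_R(\phi,\psi)|\le CR\,\|\phi\|_n\|\psi\|_n .
\end{equation}
On $\cH_m$ the kernel of $Z_R$ is a fixed continuous function times
$R\hat\chi(R(p'_v-p_v))$. Hence the $Z_R$ are uniformly bounded on wave functions
supported in any given compact set. If $\psi$ lies in our summand and has a
continuous wave function of compact support, $Z_R(\psi,\psi)$ converges to a
positive multiple of
\[
\int dp_v\,d^2p_y\,d^2p_y'\;\hat f(p_y'-p_y)\,
\psi(p_v,p_y')^*\,F(p_y'-p_y)\,\psi(p_v,p_y).
\]
It is enough to show that this limit is nonnegative. Indeed, letting $f$ tend to
the $\delta$-function we then find that $F$ is of positive type, and Bochner's
theorem provides $\rho$. The argument has three steps. We prove rapid convergence
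of $Z_R$ between wedge-localized vectors, then positivity of the limit, and
finally we pass to the mass shell.

For the first step let $\alpha_x$ denote the translations acting on operators. Let
$\cM_\infty$ and $\cM'_\infty$ consist of those elements of $\cM$ and $\cM'$ for
which $x\mapsto\alpha_x(A)$ is smooth in norm, and let $|A|_j$ be the largest norm
of a derivative of order at most $j$. The derivatives stay in the algebra, because
they can be computed with translations that map the wedge into itself. Suppose
that $A\in\alpha_{be_v}(\cM_\infty)$ and $B\in\alpha_{b'e_v}(\cM'_\infty)$ with
real $b,b'$. We claim that $Z_R(B\Omega,A\Omega)$ has a limit
$Z(B\Omega,A\Omega)$, and that for every $l\geq1$ there are $j$ and $C$,
independent of $A,B,b,b',R$, with
\begin{equation}\label{tail}
|(Z_R-Z)(B\Omega,A\Omega)|\le C\,(1+|b|+|b'|)^{l+1}R^{-l}\,|A|_j|B|_j .
\end{equation}

Assume first that $R=e^t\ge\max(|b|,|b'|)$. The derivative $R\,\partial_RZ_R$ is a
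sum of two terms of the form $I(0)$, where
\[
I(u)=\int dv\,d^2y\;k(v/R,y)\,\langle B\Omega,T_{vv}(u/R,v,y)A\Omega\rangle
\]
and $k$ is a fixed real test function supported in $v>1$ or in $v<-1$. Consider
the first case. By (B) the derivative of $I$ of order $l+1$ is bounded by
$CR^{-l}|A|_j|B|_j$. Choose a real $a_l\in C_c^\infty((-2,-1))$ that has the same
moments as the $\delta$-function up to order $l$. Up to an error of the size just
stated, Taylor's formula allows us to replace $I(0)$ by
\[
\int du\;a_l(u)I(u)=R^{-1}\langle B\Omega,e^{itK}T(a_lk)e^{-itK}A\Omega\rangle
=R^{-1}\langle e^{itK}\zeta,B^*A\Omega\rangle,\qquad\zeta=T(a_lk)\Omega .
\]
Here we used that the boosted field is localized in $W+b'e_v$ and so commutes with
$B$. The vector $\zeta$ lies in $\cE$, and it is orthogonal to $\Omega$ because
$\langle\Omega,T_{vv}\Omega\rangle=0$ by boost invariance. On $\Omega^\perp$ we
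have $4P_uP_v\ge\mu^2$, so $\|P_u^{-l}\zeta\|$ is finite. By \eqref{boost},
\[
|\langle e^{itK}\zeta,B^*A\Omega\rangle|\le
R^{-l}\,\|P_u^{-l}\zeta\|\,\|P_u^lB^*A\Omega\|\le CR^{-l}|A|_l|B|_l .
\]
In the second case one takes $a_l$ with support in $(1,2)$ and commutes the field
with $A$. Integration over $R$ now gives the limit, and \eqref{tail} without the
factor involving $b,b'$. For smaller $R$, \eqref{tail} follows from this together
with the bound in \eqref{ZR}.

The limit can also be obtained by boosting a fixed perturbation. Let
$h=a(u)\chi(v)f(y)$, where $a\ge0$ is smooth with compact support in $(0,1)$ and
integral $1$. Write $\psi_z=e^{-izK}\psi$. If $\phi=B\Omega$ and $\psi=A\Omega$
with $b=b'=0$, then $e^{-t}\langle\phi_t,T(h)\psi_t\rangle$ is the average, with
weight $a(u)$, of the integral \eqref{ZR} with $R=e^t$ and $T_{vv}$ taken at $u/R$
instead of $0$. Expand it to first order in $u/R$. The remainder is $O(R^{-1})$ by
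(B), and so is the linear term, by \eqref{tail} applied to $\partial_uA$ and
$\partial_uB$. Hence
\begin{equation}\label{shock}
\big|e^{-t}\langle\phi_t,T(h)\psi_t\rangle-Z(\phi,\psi)\big|\le
Ce^{-t}|A|_j|B|_j\qquad(t\ge0).
\end{equation}

For the second step we need vectors that can be regarded as localized in either of
the two wedges. Let $J$ be the modular conjugation of $\cM$. Recall that
$J\Delta^{1/2}A\Omega=A^*\Omega$ for $A\in\cM$ and
$J\Delta^{-1/2}B\Omega=B^*\Omega$ for $B\in\cM'$, and that $J$ commutes with
$e^{itK}$. By Borchers' theorem \cite{Borchers}, $J$ reflects the translations in
$u$ and $v$. It commutes with the transverse ones, so
$J\cM_\infty J=\cM'_\infty$. Let $\cD$ be the linear span of the vectors
\[
\int dt\;e^{-\sigma(t-z)^2}e^{itK}A\Omega,\qquad
\sigma>0,\quad z\in{\mathbb C},\quad A\in\cM_\infty .
\]
Every $\psi\in\cD$ has the form $X\Omega$ with $X\in\cM_\infty$. The space $\cD$
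is invariant under $P_u$ and under complex boosts, and also under $J$, since
$J\psi=\Delta^{1/2}X^*\Omega$. Therefore
$\cD\subset\cM_\infty\Omega\cap\cM'_\infty\Omega$. The seminorms of the operators
that represent $\psi_z$ are locally bounded in $z$.

Put $\cM_1=\alpha_{e_u}(\cM)\supset\cM$. Suppose that $V_\varepsilon$ are
unitaries, for a sequence $\varepsilon\downarrow0$, such that
\begin{equation}\label{V}
V_\varepsilon\cM V_\varepsilon^*\subset\cM_1,\qquad
\varepsilon^{-1}(V_\varepsilon-1)\psi\to iY\psi\quad(\psi\in\cE).
\end{equation}
We claim that for each $\psi\in\cD$
\begin{equation}\label{strip}
{\rm Im}\,\langle\psi_{\bar z},Y\psi_z\rangle\ge-C\quad\text{on the half-strip}
\quad{\rm Re}\,z\ge0,\quad0\le{\rm Im}\,z\le\pi .
\end{equation}
By the Banach-Steinhaus theorem there is a $k\ge1$ with
$\|(V_\varepsilon-1)\phi\|\le C\varepsilon\|\phi\|_k$ for all $\phi\in\cE$. To
compensate for the difference between $\cM$ and $\cM_1$ we introduce
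\[
Q=e^{iP_u}\sum_{j<k}\frac{(-iP_u)^j}{j!},\qquad
D_\varepsilon(z)=\varepsilon^{-1}\langle Q\psi_{\bar z},
(V_\varepsilon-1)\psi_z\rangle .
\]
Taylor's formula gives $\|(Q-1)\phi\|\le\|P_u^k\phi\|$. By \eqref{boost} we have
on the half-strip $\|(Q-1)\psi_{\bar z}\|\le Ce^{-k\,{\rm Re}\,z}$ and
$\|\psi_z\|_k\le Ce^{k\,{\rm Re}\,z}$, whence
\begin{equation}\label{Q}
|\langle(Q-1)\psi_{\bar z},(V_\varepsilon-1)\psi_z\rangle|\le C\varepsilon .
\end{equation}
For fixed $\varepsilon$ the function $D_\varepsilon$ is holomorphic and bounded on
the half-strip. On the left edge it is bounded uniformly in $\varepsilon$. On the
lower edge, $z=t\ge0$, unitarity gives
${\rm Re}\,\langle\psi_t,(V_\varepsilon-1)\psi_t\rangle\le0$, so
${\rm Re}\,D_\varepsilon(t)\le C$ by \eqref{Q}.

It is on the upper edge that causality enters. We have $\psi_{t+i\pi}=A_t\Omega$
and $\psi_{t-i\pi}=B_t\Omega$, where $A_t\in\cM_\infty$ and $B_t\in\cM'_\infty$
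are the boosts of fixed operators $A_0$ and $B_0$. The modular relations give
$A_t^*\Omega=B_t^*\Omega=J\psi_t$. The operator
\[
\tilde B_t=\alpha_{e_u}\Big(\sum_{j<k}\frac{(-\partial_u)^jB_t}{j!}\Big)\in\cM_1'
\]
satisfies $\tilde B_t\Omega=Q\psi_{t-i\pi}$ and $\tilde B_t^*\Omega=QJ\psi_t$. Its
norm is bounded for $t\ge0$, because
$\|\partial_u^jB_t\|=e^{-jt}\|\partial_u^jB_0\|$. By \eqref{V} it commutes with
$\tilde A_t=V_\varepsilon A_tV_\varepsilon^*$, so
$\langle\tilde B_t\Omega,\tilde A_t\Omega\rangle
=\langle\tilde A_t^*\Omega,\tilde B_t^*\Omega\rangle$. Since
$\|V_\varepsilon^*\Omega-\Omega\|\le C\varepsilon$, we obtain the exchange formula
\begin{equation}\label{exchange}
\langle Q\psi_{t-i\pi},V_\varepsilon\psi_{t+i\pi}\rangle
=\langle V_\varepsilon J\psi_t,QJ\psi_t\rangle+O(\varepsilon),
\end{equation}
uniformly in $t\ge0$. With $1$ in place of $V_\varepsilon$ it holds without error.
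Hence ${\rm Re}\,D_\varepsilon(t+i\pi)$ differs by a bounded term from the
expression already estimated on the lower edge, now with $J\psi\in\cD$ instead of
$\psi$. The Phragm\'en-Lindel\"of principle yields ${\rm Re}\,D_\varepsilon\le C$
on the whole half-strip, with $C$ independent of $\varepsilon$. Removing $Q$ by
\eqref{Q} and letting $\varepsilon\to0$ proves \eqref{strip}.

We apply this twice. Along future directed causal curves of \eqref{metric} one has
$du\ge0$ and $dv\ge\varepsilon h\,du$. For $\varepsilon>0$ no such curve joins $W$
to $W'+e_u$, so \eqref{V} holds for $V_\varepsilon=S(\varepsilon h)$ and $Y=T(h)$.
For the perturbation $-\varepsilon h$, the coordinate $v$ can decrease by at most
$\varepsilon\|f\|_\infty$. So \eqref{V} also holds for
$V_\varepsilon=e^{i\varepsilon\|f\|_\infty P_v}S(-\varepsilon h)$ and
$Y=\|f\|_\infty P_v-T(h)$. By \eqref{shock} the function
$Z(\psi_{\bar z},\psi_z)$ is a locally uniform limit of entire functions, and it
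equals $e^zZ(\psi,\psi)$ for real $z$, hence for all $z$. Likewise
$\langle\psi_{\bar z},P_v\psi_z\rangle=e^z\langle\psi,P_v\psi\rangle$. Taking
$z=t+i\pi/2$ in \eqref{strip}, dividing by $e^t$ and letting $t\to\infty$, we
find
\begin{equation}\label{positive}
0\le Z(\psi,\psi)\le\|f\|_\infty\langle\psi,P_v\psi\rangle\qquad(\psi\in\cD).
\end{equation}

The space $\cM_\infty\Omega$ is dense and invariant under the semigroup
$e^{ibP_v}$, $b\ge0$, so it is a core for $P_v$. Smearing with narrow Gaussians
approximates the vectors of $\cM_\infty\Omega$ and of $\cM'_\infty\Omega$ by
vectors of $\cD$ in the topology of $\cE$, and keeps the seminorms of the
operators bounded. Thus \eqref{positive} defines by continuity a positive form
$\bar Z$ on the domain of $P_v$. Since the convergence in \eqref{tail} is uniform
in this approximation,
\begin{equation}\label{agree}
\bar Z(B\Omega,A\Omega)=Z(B\Omega,A\Omega)\qquad
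(A\in\cM_\infty,\ B\in\cM'_\infty).
\end{equation}

The third step is to show that $Z_R\to\bar Z$ on the mass shell. This does not
follow from density alone, because the bound in \eqref{ZR} grows with $R$. We
first extend \eqref{agree} to arbitrary translates in $v$. The function
\[
(b',b)\mapsto(Z-\bar Z)(e^{ib'P_v}B\Omega,e^{ibP_v}A\Omega)
\]
is, by \eqref{tail}, a limit of tempered distributions whose Fourier transforms
are supported in a fixed quadrant. By \eqref{agree} it vanishes for
$b'\le0\le b$. It therefore vanishes identically \cite{SW}, and \eqref{tail} holds
with $\bar Z$ in place of $Z$. Transverse translations preserve the algebras and
the seminorms. So if $\gamma$ and $\gamma'$ are smooth functions of $(P_v,P_y)$
with compact support in $p_v>0$, integration over these translations gives, for
every $l$,
\begin{equation}\label{cut}
|(Z_R-\bar Z)(\gamma'B\Omega,\gamma A\Omega)|\le CR^{-l}|A|_j|B|_j\qquad
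(A\in\cM_\infty,\ B\in\cM'_\infty).
\end{equation}

By averaging over the internal symmetry group we may arrange that $A\Omega$ and
$B\Omega$ lie in $\cH_c$. Let $\Pi$ be the projection onto $\cH_m$. On a shell of
mass $M$ one has $p_u=(M^2+p_y^2)/4p_v$, and $m$ is isolated. If the support of
$\gamma$ is small enough, the $P_u$-spectrum of $\Pi\gamma A\Omega$ therefore lies
in a compact interval $I_1\subset(0,\infty)$, and that of $(1-\Pi)\gamma A\Omega$
in a closed set $I_0\subset[0,\infty)$ disjoint from $I_1$. The map
$p_u\mapsto(1+ip_u)^{-1}$ sends $I_0\cup I_1\cup\{\infty\}$ to a compact subset
$\Gamma$ of a semicircle. The function that is $1$ on the image of $I_1$ and $0$
on the rest of $\Gamma$ is holomorphic near $\Gamma$, and the complement of
$\Gamma$ is connected. By the Bernstein-Walsh theorem, such a function is
approximated on $\Gamma$ within $Ce^{-\delta\nu}$ by polynomials $\pi_\nu$ of
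degree at most $\nu$, for some $\delta>0$. Since $\Gamma$ contains an arc,
Bernstein's lemma bounds the sum of the moduli of their coefficients by
$Ce^{\delta'\nu}$, for some $\delta'$. (See \cite{Ransford} for both results.)

The point of this construction is that the resolvent preserves localization in the
wedge. The map
\[
{\mathcal R}A=\int_0^\infty da\;e^{-a}\alpha_{-ae_u}(A)
\]
sends $\cM_\infty$ into itself, increases none of the seminorms, and satisfies
$({\mathcal R}A)\Omega=(1+iP_u)^{-1}A\Omega$. Thus
$A^{(\nu)}=\pi_\nu({\mathcal R})A\in\cM_\infty$ obeys
\[
\|\gamma A^{(\nu)}\Omega-\Pi\gamma A\Omega\|_n\le Ce^{-\delta\nu},\qquad
|A^{(\nu)}|_j\le Ce^{\delta'\nu}|A|_j ,
\]
with $\delta'$ independent of $j$. We treat $B$ in the same way, with translations
in the opposite direction, and may use common values of $\delta$ and $\delta'$.
Now \eqref{ZR}, \eqref{positive} and \eqref{cut} give
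\[
|(Z_R-\bar Z)(\Pi\gamma'B\Omega,\Pi\gamma A\Omega)|\le
CR\,e^{-\delta\nu}+CR^{-l}e^{2\delta'\nu}.
\]
This tends to zero if $\nu$ is the integer part of $2\delta^{-1}\log R$ and
$l>4\delta'/\delta$. A partition of unity removes the restriction on the size of
the supports.

Finally, let $\psi\in\cH_m$ have compact momentum support, and choose
$\gamma=\gamma'=1$ on that support. Then $\psi$ is a norm limit of vectors
$\Pi\gamma A\Omega$ and also of vectors $\Pi\gamma B\Omega$. For vectors of $\cH_m$
with momenta in the support of $\gamma$, the forms $Z_R$ and $\bar Z$ are
uniformly bounded. Hence $Z_R(\psi,\psi)\to\bar Z(\psi,\psi)\ge0$, which completes
the proof of all three statements.

The threshold $s=1$ cannot be lowered, since the canonical tensors of the free
Klein-Gordon, Dirac and Proca fields give $F\equiv1$. Nor can (C) be dropped. The
tensors of \cite{Fierz,MRS} for free fields of higher spin have polynomial form
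factors, and a polynomial $F_{ss}$ with $F_{ss}(0)=1$ violates \eqref{falloff} as
soon as $s>1$. More generally, \eqref{falloff} shows that the density
$\rho_{\lambda\lambda}$ contains no $\delta$-function at all if $|\lambda|>1$.
Such helicity states cannot even have a pointlike core.

Two limits connect the bounds with known facts about massless particles. If
$m\to0$ at fixed $s$ and $q\ne0$, then \eqref{falloff} forces
$F_{\lambda\lambda}(q)\to0$ for $|\lambda|>1$, although $F_{\lambda\lambda}(0)=1$.
This is the discontinuity on which the Weinberg-Witten theorem rests, and
\eqref{falloff} controls the rate at which it forms. If instead $m\to0$ with the
Pauli-Lubanski parameter $m^2s(s+1)>0$ fixed, then \eqref{radius} shows that
the radius diverges at least like $m^{-2}$. This agrees with the fact that the
limiting infinite spin representations can be localized along semi-infinite
strings \cite{MSY} but not in bounded regions \cite{LMR}. For large $s$ our bound
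has the same order as M\o ller's bound of 1949, by which a classical body of
positive energy density, mass $m$ and angular momentum $s$ has radius at least
$s/m$ \cite{Moller}.

We do not expect the constant $84$ to be optimal, and finding the best one is an
open problem. Resonances and theories without a mass gap are not covered by our
argument. As with other structural theorems, we have not verified the hypotheses
in an interacting four-dimensional model. They are expected to hold, for instance,
for the stable hadrons of quantum chromodynamics with massive quarks, among them
the $\Omega^-$ of spin $\frac32$.

\section*{Appendix: Local covariance}

We explain here how assumption (C) arises, and refer to \cite{BFV} for details. A
locally covariant theory assigns an algebra to every globally hyperbolic
space-time. To every isometric embedding with causally convex image that preserves
the orientations it assigns an injective homomorphism, compatibly with
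composition. The algebras of causally disjoint regions commute, and the
homomorphism is onto if the image contains a Cauchy surface.

For small $|\varepsilon|$ the metric \eqref{metric} is globally hyperbolic, with
the planes of constant $x^0$ as Cauchy surfaces. Let $M^-$ be the complement of
the causal future of the support of $h$, and $M^+$ the complement of its causal
past. These regions are the same for the flat and the perturbed metric, the two
metrics agree on them, and each contains a Cauchy surface. They therefore define
two isomorphisms $\iota^\pm$ from the Minkowski algebra onto the algebra of the
perturbed space-time, and $\iota^\pm$ preserves localization within $M^\pm$. The
automorphism $(\iota^-)^{-1}\iota^+$ is the relative Cauchy evolution.

Since $u$ does not decrease along future directed causal curves, $\{u<0\}$ lies in
$M^-$ and $\{u>1\}$ in $M^+$. If $A$ and $B$ are localized as in (C), it follows
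that $\iota^-(A)$ and $\iota^+(B)$ commute. Suppose that the relative Cauchy
evolution is implemented in the vacuum representation as $B\mapsto S^*BS$. Then
$SAS^*$ commutes with $B$, which is the first half of (C).

The second half is a strong form of the statement that the stress-energy tensor is
the derivative of the relative Cauchy evolution with respect to the metric
\cite{BFV}. Its sign and normalization are such that a perturbation depending only
on $u$, which delays every signal by $\varepsilon\int h\,du$, corresponds formally
to $S=\exp(i\varepsilon P_v\int h\,du)$. For the Klein-Gordon field the unitaries
$S$ are constructed, and shown to depend smoothly on the metric on a dense domain,
in \cite{Strohmaier}.

\begin{thebibliography}{99}
\bibitem{WW} S.~Weinberg and E.~Witten, Phys.\ Lett.\ B {\bf 96}, 59 (1980).
\bibitem{Fierz} M.~Fierz, Helv.\ Phys.\ Acta {\bf 12}, 3 (1939).
\bibitem{MRS} J.~Mund, K.-H.~Rehren and B.~Schroer, Nucl.\ Phys.\ B {\bf 924},
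699 (2017).
\bibitem{Buchdahl} H.~A.~Buchdahl, Nuovo Cim.\ {\bf 10}, 96 (1958).
\bibitem{VZ} G.~Velo and D.~Zwanziger, Phys.\ Rev.\ {\bf 186}, 1337 (1969).
\bibitem{DW} S.~Deser and A.~Waldron, arXiv:hep-th/0112182.
\bibitem{AHH} N.~Arkani-Hamed, T.-C.~Huang and Y.-t.~Huang, arXiv:1709.04891.
\bibitem{HM} T.-P.~Hack and M.~Makedonski, arXiv:1106.6327.
\bibitem{AKT} N.~Afkhami-Jeddi, S.~Kundu and A.~Tajdini, arXiv:1811.01952.
\bibitem{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch, Commun.\ Math.\ Phys.\
{\bf 237}, 31 (2003).
\bibitem{MSY} J.~Mund, B.~Schroer and J.~Yngvason, Phys.\ Lett.\ B {\bf 596}, 156
(2004).
\bibitem{BGL} R.~Brunetti, D.~Guido and R.~Longo, Rev.\ Math.\ Phys.\ {\bf 14},
759 (2002).
\bibitem{FLPW} T.~Faulkner, R.~G.~Leigh, O.~Parrikar and H.~Wang, JHEP {\bf 09},
038 (2016).
\bibitem{HKT} T.~Hartman, S.~Kundu and A.~Tajdini, JHEP {\bf 07}, 066 (2017).
\bibitem{Verch} R.~Verch, arXiv:math-ph/9904036.
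\bibitem{MTW} V.~Morinelli, Y.~Tanimoto and B.~Wegener, arXiv:2107.00039.
\bibitem{CEMZ} X.~O.~Camanho, J.~D.~Edelstein, J.~Maldacena and A.~Zhiboedov,
arXiv:1407.5597.
\bibitem{MSS} J.~Maldacena, S.~H.~Shenker and D.~Stanford, arXiv:1503.01409.
\bibitem{DGM} R.~Dashen and M.~Gell-Mann, Phys.\ Rev.\ Lett.\ {\bf 17}, 340
(1966).
\bibitem{CJ} C.~E.~Carlson and C.-R.~Ji, Phys.\ Rev.\ D {\bf 67}, 116002 (2003).
\bibitem{Soper} D.~E.~Soper, Phys.\ Rev.\ D {\bf 15}, 1141 (1977).
\bibitem{AC} Z.~Abidin and C.~E.~Carlson, Phys.\ Rev.\ D {\bf 78}, 071502 (2008).
\bibitem{BW} J.~J.~Bisognano and E.~H.~Wichmann, J.\ Math.\ Phys.\ {\bf 16}, 985
(1975); {\bf 17}, 303 (1976).
\bibitem{Borchers} H.-J.~Borchers, Commun.\ Math.\ Phys.\ {\bf 143}, 315 (1992).
\bibitem{SW} R.~F.~Streater and A.~S.~Wightman, {\it PCT, Spin and Statistics, and
All That} (Benjamin, 1964), Ch.~2.
\bibitem{Ransford} T.~Ransford, {\it Potential Theory in the Complex Plane}
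(Cambridge University Press, 1995), Secs.~5.5 and 6.3.
\bibitem{LMR} R.~Longo, V.~Morinelli and K.-H.~Rehren, Commun.\ Math.\ Phys.\
{\bf 345}, 587 (2016).
\bibitem{Moller} C.~M\o ller, Commun.\ Dublin Inst.\ Adv.\ Stud.\ A {\bf 5}
(1949).
\bibitem{Strohmaier} A.~Strohmaier, arXiv:2508.00487.
\end{thebibliography}

\end{document}
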